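\documentclass[a4paper,10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bO}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\un}{\underline{n}}
\newcommand{\oc}{\overline{c}}
\DeclareMathOperator{\curl}{curl}

\title{Stirring shifts the critical exponent in three-dimensional chemotaxis-fluid systems with nonlinear diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract:} For $m>1$ and $\alpha\ge0$ we study the system
\[
\left\{\begin{aligned}
n_t+u\cdot\nabla n&=\Delta n^m-\nabla\cdot\big(n(1+n)^{-\alpha}\nabla c\big),\\
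c_t+u\cdot\nabla c&=\Delta c-c+n,\\
u_t+(u\cdot\nabla)u&=\Delta u+\nabla P+n\nabla\phi+g,\qquad\nabla\cdot u=0,
\end{aligned}\right.
\]
in a smoothly bounded domain of $\R^3$. Without fluid, solutions are bounded whenever $m+\alpha>\frac43$. We show that among flows of finite energy the threshold for boundedness is $m+\alpha=2$. If $m+\alpha<2$, all regular, positive and nonconstant data whose density somewhere exceeds a fixed level can be driven to finite-time blow-up by a force $g$ that is arbitrarily small in $L^1_tL^2_x$. If $m+\alpha\ge2$, the density obeys a pointwise bound that is uniform in time and independent of the flow. For $\frac43<m+\alpha<2$ such bounds survive in every $L^q$ with finite $q$. In particular, the unforced system has global weak solutions satisfying these bounds.
\end{abstract}

\section{Introduction}

Cells that secrete an attractant and move up its gradient may aggregate so strongly that their density becomes singular. For the three-dimensional Keller--Segel system with diffusivity of order $n^{m-1}$ and sensitivity of order $n^{1-\alpha}$, the outcome is decided by $m+\alpha$. Solutions are bounded if $m+\alpha>\frac43$ (\cite{TW,ISY}), whereas radial blow-up occurs below this value (\cite{CS,HIY,CF}).

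Much work has gone into showing that a surrounding fluid leaves this number unchanged. For Stokes flow, boundedness holds if $m=1$ and $\alpha>\frac13$ (\cite{Win18}), and if $m>\frac43$ and $\alpha=0$ (\cite{Zheng}). For Navier--Stokes flow the known results concern existence. After the studies \cite{Wang,B18}, Black \cite{B19} treated all matrix-valued sensitivities with $|S|\le S_0(1+n)^{-\alpha}$ and obtained very weak solutions for $m+\alpha>\frac43$ and weak solutions for $m+2\alpha>\frac53$; see also \cite{KZ} for $m=1$. Close to the line $m+\alpha=\frac43$, the estimates in \cite{B19} give little more than $n\in L^{4/3}$ in space and time.

It is also known that flows can suppress blow-up (\cite{KX,HKY}), and that singularities of parabolic-elliptic models can persist in a fluid (\cite{Win20,LZ}). We address the opposite question. Can an incompressible flow of finite energy create a chemotactic singularity in a regime in which none exists without it? The answer is yes, and we determine exactly when this happens for the standard model.

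\medskip\noindent\textbf{Main results.}
Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary. Throughout, $m>1$, $\alpha\ge0$, $\phi\in W^{2,\infty}(\Omega)$, and $\chi\in C^\infty([0,\infty))$ is positive and bounded. We consider
\begin{equation}\label{CT}
\left\{\begin{aligned}
&n_t+u\cdot\nabla n=\Delta n^m-\nabla\cdot\big(n(1+n)^{-\alpha}\chi(c)\nabla c\big)&&\text{in }\Omega,\\
&c_t+u\cdot\nabla c=\Delta c-c+n&&\text{in }\Omega,\\
&\partial_\nu n=\partial_\nu c=0\ \text{ on }\partial\Omega,\qquad (n,c)|_{t=0}=(n_0,c_0),
\end{aligned}\right.
\end{equation}
coupled to
\begin{equation}\label{NS}
\left\{\begin{aligned}
&u_t+(u\cdot\nabla)u=\Delta u+\nabla P+n\nabla\phi+g,\qquad\nabla\cdot u=0\qquad\text{in }\Omega,\\
&u=0\ \text{ on }\partial\Omega,\qquad u|_{t=0}=u_0.
\end{aligned}\right.
\end{equation}
The force $g$ is taken from $L^1_tL^2_x$, the natural class for the energy inequality (cf.\ \cite{ABC}). Classical solutions will emanate from data satisfying
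\begin{equation}\label{data}
\left\{\begin{aligned}
&n_0,c_0\in W^{1,\infty}(\Omega),\quad n_0>0\text{ and }c_0\ge0\text{ in }\bO,\\
&u_0\in C^2(\bO;\R^3),\quad\nabla\cdot u_0=0,\quad u_0|_{\partial\Omega}=0.
\end{aligned}\right.
\end{equation}
We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$.

\begin{theorem}\label{T1}
Assume that
\[
\text{\rm(i)}\quad\chi\equiv1\text{ and }m+\alpha<2,\qquad\text{or}\qquad\text{\rm(ii)}\quad\chi'>0\text{ on }[0,\infty).
\]
For each $c^*>0$ there is $n_*>0$, independent of $c^*$ in case {\rm(i)}, with the following property. Suppose that \eqref{data} holds, that $\|n_0\|_\infty>n_*$ and $\|c_0\|_\infty<c^*$, and that the pair $(n_0,c_0)$ is not constant. Then for every $\eps>0$ there are $T\in(0,\eps)$, a force $g\in C^0(\bO\times[0,T);\R^3)$ and a classical solution of \eqref{CT}--\eqref{NS} on $[0,T)$ such that
\[
\limsup_{t\nearrow T}\|n(\cdot,t)\|_\infty=\infty,
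\]
while $c\le c^*$ and
\[
\int_0^T\|g\|_2\,dt+\sup_{t<T}\|u(\cdot,t)-u_0\|_2^2+\int_0^T\|\nabla(u-u_0)\|_2^2\,dt\le\eps.
\]
\end{theorem}

The next result shows that the condition in (i) is sharp, and that the singularity cannot be detected in any Lebesgue space other than $L^\infty$ once $m+\alpha>\frac43$. We call a field $u\in C^0(\bO\times[0,T))\cap C^1(\bO\times(0,T))$ \emph{admissible} if it is solenoidal and vanishes on $\partial\Omega$.

\begin{theorem}\label{T2}
Let $\chi\equiv1$, $m+\alpha>\frac43$ and $K>0$. Let $q\in[1,\infty)$, where also $q=\infty$ is allowed if $m+\alpha\ge2$. There is $C=C(q,K,m,\alpha,\Omega)$ such that for every $T\in(0,\infty]$ and every admissible $u$, each classical solution of \eqref{CT} on $[0,T)$ with $\|n_0\|_\infty+\|c_0\|_\infty\le K$ satisfies
\begin{equation}\label{bound}
\|n(\cdot,t)\|_q+\|c(\cdot,t)\|_\infty\le C\qquad\text{for all }t\in(0,T).
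\end{equation}
\end{theorem}

As the constant does not depend on $u$, these bounds are unaffected by possible singularities of the Navier--Stokes flow.

\begin{theorem}\label{T3}
Let $\chi\equiv1$ and $m+\alpha>\frac43$. For all nonnegative $n_0,c_0\in L^\infty(\Omega)$, all $u_0\in L^2_\sigma(\Omega)$ and all $g\in L^1_{loc}([0,\infty);L^2(\Omega;\R^3))$, in particular for $g\equiv0$, problem \eqref{CT}--\eqref{NS} has a global weak solution in the sense of Definition \ref{weak}. It satisfies \eqref{bound} for a.e.\ $t>0$ and all $q$ allowed in Theorem \ref{T2}, with constants independent of $u_0$, $\phi$ and $g$.
\end{theorem}

For $\chi\equiv1$ the resulting picture is as follows.
\begin{center}
\begin{tabular}{c|c|c}
&$\|n\|_q$ for $q<\infty$&$\|n\|_\infty$\\\hline
$\frac43<m+\alpha<2$&bounded for every flow&bounded if $u\equiv0$, but\\
&&blow-up for suitable flows\\\hline
$m+\alpha\ge2$&bounded for every flow&bounded for every flow
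\end{tabular}
\end{center}

\begin{remark}
i) For $\alpha=0$ and $\chi\equiv1$ the threshold is $m=2$, and for $m<2$ any $n_*>(m(2-m))^{-1/(m-1)}$ will do.

ii) The sensitivities in case (ii) belong to the class studied in \cite{B19}. Within that class, therefore, no condition on $m>1$ and $\alpha$ excludes blow-up under flows of finite energy.

iii) Theorem \ref{T1} uses an external force, and we do not decide whether $n$ can blow up when $g\equiv0$ and $\frac43<m+\alpha<2$. Theorem \ref{T1} shows that the energy bounds for $u$ cannot rule this out. By Theorem \ref{T2} and the continuation argument in Section \ref{S6}, such an event would require $u$ to become unbounded, although the buoyancy force stays bounded in $L^q(\Omega)$ for all finite $q$.
\end{remark}

\noindent\textbf{Mathematical difficulties.}
Let $\chi\equiv1$ and put
\begin{equation}\label{afH}
a(s)=ms^{m-1},\qquad f(s)=s(1+s)^{-\alpha},\qquad H(s)=\int_1^s\frac{a-1}{f},\qquad D=\partial_t+u\cdot\nabla.
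\end{equation}
The quantity $z=H(n)-c$ diagonalizes the principal part of \eqref{CT}:
\begin{equation}\label{zeq}
Dz=a(n)\Delta z+f'(n)\nabla H(n)\cdot\nabla z-H''(n)|\nabla n|^2+c-n.
\end{equation}
If $m+\alpha\ge2$, then $H$ is convex at large densities and a maximum principle applies. This is the structure behind the invariant regions of Chueh, Conley and Smoller \cite{CCS}. If $m+\alpha<2$, the gradient term in \eqref{zeq} is a source, and our main task is to build a flow that exploits it.

In Section \ref{S3} we find a steady stagnation-point flow that converts any contrast in $c$, however weak, into an arbitrarily large density. This flow is expensive, but its cost tends to zero when it is scaled down. In Section \ref{S4} we therefore first carry a fixed contrast to arbitrarily small scales at small cost. That supercritical solenoidal drifts can destroy continuity in this manner is known for scalar equations (\cite{SVZ}).

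For Theorem \ref{T2} no higher derivative of $c$ can be used, since each would bring in $u$. We work with level sets instead. We estimate $\nabla c$ on the set where $n$ is large by means of a convex function of $c$, a device familiar from consumption models (\cite{Tao}). The new point is a pair of estimates in which a gain and a loss of the factor $a(n)$ cancel (Lemma \ref{levels}).

\section{Solution concepts and basic properties}

We keep the notation \eqref{afH} and write $\beta=m+\alpha-1$. A \emph{classical solution} of \eqref{CT} on $[0,T)$ is a pair of functions $n>0$, $c\ge0$ in $C^0(\bO\times[0,T))\cap C^{2,1}(\bO\times(0,T))$ that solves \eqref{CT} pointwise and has $c\in L^\infty_{loc}([0,T);W^{1,\infty}(\Omega))$. If $u$ is admissible, then $\frac{d}{dt}\io F=\io DF$ for every differentiable $F$, and
\begin{equation}\label{mass}
\|n(t)\|_1=\|n_0\|_1,\qquad\|c(t)\|_1\le\|n_0\|_1+\|c_0\|_1,\qquad\|c(t)\|_\infty\le\|c_0\|_\infty+\int_0^t\|n\|_\infty.
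\end{equation}

\begin{definition}\label{weak}
Let $\chi\equiv1$. A triple $(n,c,u)$ is a \emph{global weak solution} of \eqref{CT}--\eqref{NS} if $n,c\ge0$,
\[
n^m,c\in L^2_{loc}([0,\infty);W^{1,2}(\Omega)),\qquad u\in L^\infty_{loc}([0,\infty);L^2_\sigma(\Omega))\cap L^2_{loc}([0,\infty);W^{1,2}_0(\Omega)),
\]
and, with integrals over $\Omega\times(0,\infty)$,
\begin{align*}
-\iint n\varphi_t-\io n_0\varphi(\cdot,0)&=\iint\big(-\nabla n^m+f(n)\nabla c+nu\big)\cdot\nabla\varphi,\\
-\iint c\varphi_t-\io c_0\varphi(\cdot,0)&=\iint(-\nabla c+cu)\cdot\nabla\varphi+\iint(n-c)\varphi,\\
-\iint u\cdot\psi_t-\io u_0\cdot\psi(\cdot,0)&=\iint(-\nabla u+u\otimes u):\nabla\psi+\iint(n\nabla\phi+g)\cdot\psi
\end{align*}
for all $\varphi\in C_0^\infty(\bO\times[0,\infty))$ and all solenoidal $\psi\in C_0^\infty(\Omega\times[0,\infty);\R^3)$.
\end{definition}

We use the following H\"older estimates (\cite[Theorems 1.3 and 1.9 and their corollaries]{BH}).

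\begin{lemma}\label{holder}
Let $n$ be a positive classical solution of $n_t=\Delta n^m-\nabla\cdot(nV)$ with $n\le M$ and $|V|\le M$.

{\rm(a)} If the equation holds in $B_3\times(\frac14,1]$, then $\|n\|_{C^{\vartheta,\vartheta/2}(\overline B_2\times[1/2,1])}\le C$, where $\vartheta\in(0,1)$ and $C$ depend only on $m$ and $M$.

{\rm(b)} If it holds in $\Omega\times(0,T]$ with no-flux boundary conditions, and if $\|n(\cdot,0)\|_{W^{1,\infty}}\le M$ and $T\le M$, then such a bound holds on $\bO\times[0,T]$, with constants depending also on $\Omega$.
\end{lemma}

\begin{lemma}\label{local}
Let $u\in C^1(\bO\times[0,\infty))$ be admissible and let $n_0,c_0$ be as in \eqref{data}. Then \eqref{CT} has a unique maximal classical solution, and $n$ is unbounded if the existence time $T_{max}$ is finite. Moreover, given $M,\delta>0$ there is $t_1>0$ such that the condition $\|n_0\|_{W^{1,\infty}}+\|c_0\|_{W^{1,\infty}}+\sup|u|\le M$ implies $T_{max}>t_1$ and $\|n(t)-n_0\|_\infty\le\delta$ for $t\le t_1$.
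\end{lemma}

\begin{proof}
For positive $n$ the system is triangular and nondegenerate, so local existence and uniqueness follow from \cite{Amann}. Suppose that $n$ is bounded on a finite time interval. Estimates for the Neumann heat semigroup then bound $\nabla c$ in terms of $\sup n$, $\sup|u|$ and $\|c_0\|_{W^{1,\infty}}$, and Lemma \ref{holder}(b) bounds $n$ in a H\"older space. By Schauder theory (\cite{LSU}), $\Delta c$ is bounded away from $t=0$. At a spatial minimum of $n$ we therefore have $n_t\ge-Cn$, so $n$ stays away from zero and the solution can be continued. The last assertion follows from the same H\"older bound, applied for as long as $n\le M+1$.
\end{proof}

The two sides of the threshold are distinguished by the following properties of $H$.

\begin{lemma}\label{Hlem}
We have $H(s)\to\infty$ as $s\to\infty$. Moreover:

{\rm(a)} If $\beta\ge1$, there is $n^\circ>0$ such that $H'>0$ and $H''\ge0$ on $[n^\circ,\infty)$.

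{\rm(b)} In both cases of Theorem \ref{T1}, for each $c^*>0$ there is $n_*>0$, independent of $c^*$ in case {\rm(i)}, such that
\begin{equation}\label{convex}
H'(s)>0\quad\text{and}\quad\chi'(c)H'(s)^2>\chi(c)^2H''(s)\qquad\text{for }s\ge n_*,\ c\in[0,c^*].
\end{equation}
\end{lemma}

\begin{proof}
We have $H'(s)=ms^{m-2}(1+s)^\alpha-s^{-1}(1+s)^\alpha$. Since $m>1$, it follows that $H'\sim ms^{\beta-1}$ and $H''=(m(\beta-1)+o(1))s^{\beta-2}$ as $s\to\infty$. In particular $H''/H'^2\to0$. This proves everything except (a) for $\beta=1$. In that case $\alpha<1$, and $H''=(1-\alpha+o(1))s^{\alpha-2}-(m\alpha+o(\alpha))s^{-2}$ is eventually positive, the second term being absent if $\alpha=0$.
\end{proof}

\section{A steady flow that concentrates cells}\label{S3}

In this section and the next we assume the hypotheses of Theorem \ref{T1}, and we fix $c^*$ and $n_*$ as in \eqref{convex}. Given $\ell\in(0,1]$ and a path $\xi(t)$, the variables $y=(x-\xi(t))/\ell$ and $s=(t-t_0)/\ell^2$ transform \eqref{CT} into
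\begin{equation}\label{resc}
Dn=\Delta n^m-\nabla\cdot\big(f(n)\chi(c)\nabla c\big),\qquad Dc=\Delta c+\ell^2(n-c),
\end{equation}
where now $D=\partial_s+b\cdot\nabla$ with the solenoidal field $b=\ell(u-\dot\xi)$. For a pair of comparison functions $(\un,\oc)$ we introduce the residuals
\[
\mathcal R_1=D\un-\Delta\un^m+\nabla\cdot\big(f(\un)\chi(\oc)\nabla\oc\big),\qquad\mathcal R_2=D\oc-\Delta\oc.
\]
To a function $w=w(y_1)$ we associate the axisymmetric field
\begin{equation}\label{V}
\mathcal V[w]=\curl\big(\tfrac12w(y_1)\,(0,-y_3,y_2)\big)=\big(w,-\tfrac12w'y_2,-\tfrac12w'y_3\big).
\end{equation}
It is solenoidal, and yet it acts on functions of $y_1$ as the arbitrary one-dimensional drift $w\partial_1$. Cutting off the vector potential yields a compactly supported solenoidal field that agrees with $\mathcal V[w]$ on any given compact set.

\subsection{A growing subsolution}

\begin{lemma}\label{pump}
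Let $n_*<n_1\le M$, and let $I_0\subset(0,c^*)$ be an open interval. There are $s_*>0$ and smooth functions $w(y_1)$, $\oc(y_1)$ and $\un(y_1,s)\ge n_*$ on $\R\times[0,s_*]$, bounded together with their derivatives, such that
\[
\oc'>0,\qquad\oc(\R)\subset I_0,\qquad\un(\cdot,0)\le n_1,\qquad\un(0,s_*)>M,
\]
and such that $\mathcal R_1\le0$ and $\mathcal R_2=0$ for $b=\mathcal V[w]$.
\end{lemma}

\begin{proof}
Let $\Xi$ be a primitive of $\chi$. Choose $I=[c_1-\delta,c_1+\delta]\subset I_0$ and $k\in\R$ such that $H(n_*)<k+\Xi<H(n_1)$ on $I$. Fix a nonnegative $\psi\in C_0^\infty((c_1-\delta,c_1+\delta))$ that equals $1$ near $c_1$ and satisfies $(c-c_1)\psi'(c)\le0$. With $H^{-1}$ denoting the inverse of $H|_{[n_*,\infty)}$, set
\[
\Gamma(c,\lambda)=H^{-1}\big(k+\Xi(c)+\lambda\psi(c)\big),\qquad c\in I,\quad0\le\lambda\le\lambda_*,
\]
where $\lambda_*$ is so large that $\Gamma(c_1,\lambda_*)>M$. We use primes for derivatives in $c$. By the definition of $H$,
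\[
Z:=(a(\Gamma)-1)\Gamma'-f(\Gamma)\chi=\lambda f(\Gamma)\psi'.
\]

Where $\lambda\psi'=0$ we also have $\lambda\psi''=0$, because $\psi'$ has a fixed sign on either side of $c_1$ and vanishes near $c_1$. At such points $Z'=0$, and \eqref{convex} gives
\[
H'(\Gamma)\Gamma''=\chi'-\chi^2\frac{H''(\Gamma)}{H'(\Gamma)^2}>0.
\]
So the continuous function $\Gamma''+Z'$ is positive on the zero set of $\lambda\psi'$ in $I\times[0,\lambda_*]$.

For $j\in\mathbb N$ let $\sigma(c)=(\delta^2-(c-c_1)^2)^j$. Then $\sigma'$ has the sign of $\psi'$ wherever $\psi'\ne0$, and $\frac{\sigma'}{\sigma}Z\ge C^{-1}j\lambda|\psi'|$ with $C$ independent of $j$. By compactness we can fix $j$ and $\kappa>0$ such that
\begin{equation}\label{strict}
\Gamma''+Z'+\frac{\sigma'}{\sigma}Z\ge\kappa\qquad\text{on }(c_1-\delta,c_1+\delta)\times[0,\lambda_*].
\end{equation}

Now let $\oc$ solve $\oc'=\sigma(\oc)$ with $\oc(0)=c_1$, and put $w=\sigma'(\oc)$. Then $\oc$ maps $\R$ into the interior of $I$, and $w\oc'=\oc''$, which means $\mathcal R_2=0$. For $\un(y_1,s)=\Gamma(\oc(y_1),\eps_0s)$ and $s_*=\lambda_*/\eps_0$ we compute
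\begin{align*}
\mathcal R_1&=\frac{\eps_0\psi}{H'(\Gamma)}+\sigma\sigma'\Gamma'-\sigma\big(\sigma\,(a(\Gamma)\Gamma'-f(\Gamma)\chi)\big)'\\
&=\frac{\eps_0\psi}{H'(\Gamma)}-\sigma^2\Big(\Gamma''+Z'+\frac{\sigma'}{\sigma}Z\Big).
\end{align*}
Since $\sigma$ has a positive minimum on the support of $\psi$, \eqref{strict} yields $\mathcal R_1\le0$ for small $\eps_0>0$.
\end{proof}

\subsection{A localized comparison estimate}

To transfer this growth to actual solutions we use a one-sided relative entropy estimate. It requires no lower bound for $n$.

\begin{lemma}\label{comp}
Let $K\ge1$ and $s_1\in(0,K]$. Let $\eta\ge0$ be smooth on $\R^3\times[0,s_1]$ with compact support. Suppose that near this support $(n,c)$ solves \eqref{resc}, that $\un$ and $\oc$ are smooth, and that
\[
0<n\le K,\qquad 0\le c,\oc\le K,\qquad K^{-1}\le\un\le K,\qquad|\nabla\oc|+|D\un|\le K.
\]
Suppose also that $|\nabla\eta|^2+\eta|D\eta|\le K\eta^2+\varsigma$ with some function $\varsigma\ge0$. Then $\mathcal E=(\un-n)_+^2+(c-\oc)^2$ satisfies
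\[
\int\eta^2\mathcal E\Big|_{s=s_1}\le C(K)\Big\{\int\eta^2\mathcal E\Big|_{s=0}+\int_0^{s_1}\!\!\int\Big(\varsigma+\eta^2\big((\mathcal R_1)_++|\mathcal R_2|+\ell^2\big)\Big)\Big\}.
\]
\end{lemma}

\begin{proof}
Let $W=(\un^m-n^m)_+$ and $E=\int_{\min\{n,\un\}}^{\un}(\un^m-\nu^m)\,d\nu$. Since $\un\ge K^{-1}$, the quantities $E$, $W^2$ and $(\un-n)_+^2$ are comparable, and $m\un^{m-1}(\un-n)_+=W+O(E)$. Hence $DE=W(D\un-Dn)+O(E)$. Furthermore,
\[
D\un-Dn=\mathcal R_1+\nabla\cdot\big(\nabla(\un^m-n^m)-J\big),\qquad J=f(\un)\chi(\oc)\nabla\oc-f(n)\chi(c)\nabla c,
\]
and $|J|\le C(W+|c-\oc|+|\nabla(c-\oc)|)$ on $\{W>0\}$. We integrate by parts and absorb $\nabla W$ into the term $-\int\eta^2|\nabla W|^2$ by Young's inequality. With $\Theta=\eta^2+|\nabla\eta|^2+\eta|D\eta|$, this gives
\[
\frac{d}{ds}\int\eta^2E\le C\int\eta^2|\nabla(c-\oc)|^2+C\int\Theta\mathcal E+C\int\eta^2(\mathcal R_1)_+.
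\]
In the same way,
\[
\frac{d}{ds}\int\eta^2(c-\oc)^2+\int\eta^2|\nabla(c-\oc)|^2\le C\int\Theta\mathcal E+C\int\eta^2(|\mathcal R_2|+\ell^2).
\]
Add a large multiple of the second inequality to the first, note that $\Theta\mathcal E\le C\eta^2\mathcal E+C\varsigma$, and apply Gronwall's lemma.
\end{proof}

Fix $\zeta\in C_0^\infty(B_1)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{1/2}$. For $R\ge1$ we will use the weight
\begin{equation}\label{weight}
\eta_R(y)=(1+|y|^2)^{-3/2}\zeta(y/R).
\end{equation}
If $|b|\le C_1(1+|y|)$ on $B_R$, then $|\nabla\eta_R|^2+\eta_R|D\eta_R|\le C\eta_R^2+CR^{-6}\mathbf 1_{B_R}$. So Lemma \ref{comp} applies with $\int\varsigma\,dy\le CR^{-3}$ and with constants independent of $R$.

\section{Finite-time blow-up}\label{S4}

We measure the cost of a solenoidal field $v\in C_0^\infty(\R^3\times\R;\R^3)$ by
\[
[v]=\int_\R\Big(\|v_t\|_{L^2}+\|\nabla^2v\|_{L^2}+\big\||v||\nabla v|\big\|_{L^2}\Big)\,dt.
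\]
Then $\sup_t\|v\|_{L^2}\le[v]$ and $\iint|\nabla v|^2\le C[v]^2$. The cost is additive over fields with disjoint time supports, and
\begin{equation}\label{cost}
\big[\ell^{-1}v(\cdot/\ell,\cdot/\ell^2)\big]=\ell^{1/2}[v].
\end{equation}

\subsection{Persistence inside a rigidly moving ball}

Given $M\ge1$, let $\vartheta$ and $C_0$ be the constants fixed in the next proof. We call a point $x$ \emph{$r$-regular} at time $t$ if
\[
r^\vartheta[n(\cdot,t)]_{C^\vartheta(B_r(x))}+r\|\nabla c(\cdot,t)\|_{L^\infty(B_r(x))}\le C_0.
\]

\begin{lemma}\label{persist}
Let $M\ge1$. There are $\theta>0$ and $C_1>0$ such that the following holds. Let $r\le1$ and $0<\ell\le r/8$. Suppose that $(n,c)$ solves the differential equations in \eqref{CT} in $B_{r/2}\times[0,\ell^2]$, with a solenoidal drift bounded by $M$, and that $0<n\le M$ and $0\le c\le M$. Then:

{\rm(a)} The origin is $\ell$-regular at time $\ell^2$.

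{\rm(b)} If the origin is $r$-regular at time $0$ and $n(0,0)\ge M^{-1}$, then $n(0,\ell^2)\ge n(0,0)-C_1(\ell/r)^\theta$.

{\rm(c)} For each $c^\sharp\in[0,M]$,
\[
\sup_{B_\ell}|c(\cdot,\ell^2)-c^\sharp|\le\sup_{B_{r/2}}|c(\cdot,0)-c^\sharp|+M\ell^2+C_1(\ell/r)^{32}.
\]
\end{lemma}

\begin{proof}
After rescaling by $\ell$, \eqref{resc} holds in $B_R\times[0,1]$ with $R=r/(2\ell)\ge4$ and $|b|\le M$. Interior $L^q$ theory (\cite{LSU}) bounds $\nabla c$ in $B_3\times[\frac14,1]$, and then Lemma \ref{holder}(a) applies to $n$. This defines $\vartheta$ and $C_0>0$ and proves (a).

For (b) we use Lemma \ref{comp} with the weight $\eta_R$ and the constants $\un=n(0,0)$, $\oc=c(0,0)$, whose residuals vanish. Initially $\mathcal E\le C(|y|/R)^{2\vartheta}$ on $B_R$, and $\ell^2\le R^{-2}$. Thus $\int_{B_1}(\un-n)_+^2\le CR^{-2\vartheta}$ at $s=1$. By (a), the integral is at least $C^{-1}(\un-n)_+^{2+3/\vartheta}$ evaluated at the origin, and (b) follows.

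For (c) we return to the original variables. The function $(|x|^2+(M+66)t)^{16}$ is a supersolution of the drift-diffusion equation in $B_{1/2}$. Since $|n-c|\le M$, the comparison principle gives
\[
|c-c^\sharp|\le\sup_{B_{r/2}}|c(\cdot,0)-c^\sharp|+Mt+M(2/r)^{32}\big(|x|^2+(M+66)t\big)^{16}.\qedhere
\]
\end{proof}

\subsection{Large densities at small cost}

The following lemma is the core of the proof.

\begin{lemma}\label{inflate}
Let $(n,c)$ be a classical solution of \eqref{CT} up to and including a time $t_0>0$. Suppose that $n(x_0,t_0)>n_*$ and $\nabla c(x_0,t_0)\ne0$ for some $x_0\in\Omega$. Let $M\ge\max\{1,n_*^{-1},c^*,\|u_0\|_\infty\}$, and let $\eps>0$ satisfy $\|c(t_0)\|_\infty+M\eps\le c^*$. Then there is a solenoidal $v\in C_0^\infty(\Omega\times(t_0,t_0+\eps);\R^3)$ with $[v]\le\eps$ such that the continuation of $(n,c)$ under the flow $u_0+v$ attains a density larger than $M$ before time $t_0+\eps$.
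\end{lemma}

\begin{proof}
Suppose not. By Lemma \ref{local} and \eqref{mass}, for every such $v$ the continuation exists on $[t_0,t_0+\eps)$ and satisfies
\begin{equation}\label{contra}
n\le M\qquad\text{and}\qquad c\le c^*\le M.
\end{equation}

\emph{Step 1: Carrying a contrast to small scales.}
Let $e$ be the direction of $\nabla c(x_0,t_0)$. For small $r_{-1}>0$ and $k\ge0$ put
\[
r_k=r_{k-1}^{17/16},\qquad t_{k+1}=t_k+r_{k+1}^2,\qquad x_k^\pm=x_0\pm r_{k-1}e.
\]
Let $\xi_k^\pm(t)$ move monotonically from $x_k^\pm$ to $x_{k+1}^\pm$ within $(t_k,t_{k+1})$, being at rest near both end times and afterwards. With $V_k=r_{k-1}r_{k+1}^{-2}$ we can arrange that $|\dot\xi_k^\pm|\le CV_k$ and $|\ddot\xi_k^\pm|\le CV_kr_{k+1}^{-2}$. Define
\[
v_k=\sum_\pm\curl\Big(\tfrac12\,\zeta\Big(\frac{x-\xi_k^\pm}{r_k}\Big)\,\dot\xi_k^\pm\times(x-\xi_k^\pm)\Big).
\]
The two summands have disjoint supports, and $v_k=\dot\xi_k^\pm$ on $B_{r_k/2}(\xi_k^\pm)$. Each of $|\partial_tv_k|$, $|\nabla^2v_k|$ and $|v_k||\nabla v_k|$ is at most $CV_k^2/r_k$. Hence
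\[
[v_k]\le CV_k^2r_k^{1/2}r_{k+1}^2=Cr_k^{\frac{32}{17}+\frac12-\frac{17}8}\le Cr_k^{1/4}.
\]
If $r_{-1}$ is small, all $v_k$ are supported in $\Omega$, and their total cost and total duration are below $\eps/2$.

In the frame moving with $\xi_k^\pm$, the drift on $B_{r_k/2}$ is just $u_0$. So Lemma \ref{persist} applies with $r=r_k$ and $\ell=r_{k+1}$. Let
\[
c^\pm=c(x_0^\pm,t_0),\qquad o_k=\max_\pm\sup_{B_{r_k}(x_k^\pm)}|c(\cdot,t_k)-c^\pm|.
\]
For small $r_{-1}$ the points $x_0^\pm$ are $r_0$-regular at time $t_0$, and
\[
c^+-c^-\ge|\nabla c(x_0,t_0)|\,r_{-1},\qquad o_0\le Cr_0.
\]
By induction, $x_k^\pm$ is $r_k$-regular at time $t_k$, and
\[
o_{k+1}\le o_k+Cr_k^2,\qquad n(x_{k+1}^+,t_{k+1})\ge n(x_k^+,t_k)-C_1r_k^{\theta/16}.
\]
Because $r_0/r_{-1}\to0$ as $r_{-1}\to0$, we can fix $r_{-1}$ and $d>0$ such that
\begin{equation}\label{kept}
o_k\le\tfrac14(c^+-c^-)\qquad\text{and}\qquad n(x_k^+,t_k)\ge n_*+d\qquad\text{for all }k.
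\end{equation}

\emph{Step 2: A limit profile.}
Let $(n_k,c_k)$ be the solution for the flow $u_0+v_0+\dots+v_k$, written in the variables $y=(x-x_0)/r_k$, $s=(t-t_k)/r_k^2$. For $s\ge r_k^{1/8}$ its drift is $r_ku_0$. By \eqref{contra} and the interior estimates used in Lemma \ref{persist}, a subsequence converges locally uniformly on $\R^3\times(0,1)$ to a pair $(n_\infty,c_\infty)$, and $c_\infty$ solves the heat equation.

For fixed $s_1\le\frac1{64}$ we apply Lemma \ref{persist} along $\xi_k^\pm$ once more, now with $r=r_k$ and $\ell=\sqrt{s_1}\,r_k$. Together with \eqref{kept}, this yields
\[
n_\infty(e,s_1)\ge n_*+d-C_1s_1^{\theta/2},\qquad|c_\infty(\pm e,s_1)-c^\pm|\le\tfrac14(c^+-c^-)+C_1s_1^{16}.
\]
Fix $s_1$ so small that $\hat n=n_\infty(\cdot,s_1)$ exceeds $n_*$ at $e$ and that $\hat c=c_\infty(\cdot,s_1)$ is not constant. Since $\hat c$ is real analytic, its gradient is nonzero at points arbitrarily close to $e$. After a translation and a rotation of the coordinates, there are thus $\varrho>0$ and $n_1>n_*$ such that
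\[
\hat n>n_1\qquad\text{and}\qquad\partial_1\hat c>0\qquad\text{on }B_{2\varrho}.
\]
Let $w,\oc,\un,s_*$ be given by Lemma \ref{pump} for the interval $I_0=\{\hat c(y_1,0,0):|y_1|<\varrho\}$. Define the smooth function $\gamma:\R\to(-\varrho,\varrho)$ by $\hat c(\gamma(y_1),0,0)=\oc(y_1)$. Then $\gamma'>0$.

\emph{Step 3: A fast rearrangement.}
Let $R\ge2$. For $\rho>0$ and $\tau\in[0,1]$ put $\gamma_\tau(y_1)=(1-\tau)\gamma(y_1)+\tau\rho y_1$ and
\[
\Psi_\tau(y)=\Big(\gamma_\tau(y_1),\ \rho^{3/2}\gamma_\tau'(y_1)^{-1/2}y_2,\ \rho^{3/2}\gamma_\tau'(y_1)^{-1/2}y_3\Big).
\]
Then $\Psi_1(y)=\rho y$. We fix $\rho\in(0,1)$ so small that $\Psi_0(B_{2R})\subset B_{2\varrho}$ and $\int_{B_R}(\hat c\circ\Psi_0-\oc)^2\le\frac1{8R}$.

If $w_\tau$ is defined by $w_\tau\circ\gamma_\tau=\partial_\tau\gamma_\tau$, then $\partial_\tau\Psi_\tau=\mathcal V[w_\tau]\circ\Psi_\tau$. After a cut-off as described below \eqref{V}, the motion $\Psi_\tau$ of $B_{2R}$ is therefore generated by a smooth, compactly supported solenoidal field. We let $\tau$ run smoothly from $0$ to $1$ during $s\in(s_1,s_1+\delta)$, being constant near both end times, and add the resulting field to the drift of $(n_k,c_k)$.

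On this time interval we apply Lemma \ref{comp} with the comparison pair $(n_1,\hat c\circ\Psi_0\circ\Psi_\tau^{-1})$ and the weight $\zeta(\Psi_\tau^{-1}(\cdot)/2R)$. These functions are transported by the added field. Hence their residuals, as well as $|\nabla\eta|$ and $|D\eta|$, are bounded independently of $\delta$ and $k$. The initial error tends to zero along our subsequence. Consequently, at $s=s_1+\delta$,
\[
\int_{B_{\rho R}}\Big((n_1-n_k)_+^2+\big(c_k-\hat c\circ\Psi_0(\cdot/\rho)\big)^2\Big)\le C(R,\rho)\,\delta+o(1)\qquad\text{as }k\to\infty.
\]
We rescale once more by $\rho$, so that \eqref{resc} holds with $\ell=\rho r_k$, and we reset the time to $s=0$. As $\un(\cdot,0)\le n_1$, fixing $\delta$ small gives, for all large $k$ in the subsequence,
\begin{equation}\label{start}
\int_{B_R}\Big((\un-n_k)_+^2+(c_k-\oc)^2\Big)\Big|_{s=0}\le\frac1R.
\end{equation}

\emph{Step 4: Concentration.}
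Finally we add the field $\mathcal V[w]$, cut off outside $B_R$. We multiply it by a function of $s$ with values in $[0,1]$ that is compactly supported in $(0,s_*+1)$ and equals $1$ on $[\frac1R,s_*]$. For large $R$, consider the residuals of $(\un,\oc)$ on $B_R$. They are bounded for $s\le\frac1R$, and for $s\ge\frac1R$ Lemma \ref{pump} gives $(\mathcal R_1)_++|\mathcal R_2|\le C\ell$. So Lemma \ref{comp}, \eqref{weight} and \eqref{start} show that
\begin{equation}\label{end}
\int\eta_R^2(\un-n_k)_+^2\Big|_{s=s_*}\le C\Big(\frac1R+\ell\Big),
\end{equation}
with $C$ independent of $R$ and $k$.

For fixed $R$, the flow added in Steps 3 and 4 is a copy at scale $r_k$ of a field that does not depend on $k$. For large $k$ it is supported in $\Omega\times(t_0,t_0+\eps)$, and by \eqref{cost} its cost is below $\eps/2$. Hence \eqref{contra} is indeed valid for the complete flow. Since $\un(0,s_*)>M\ge n_k$, the left side of \eqref{end} then has a positive lower bound independent of $R$ and $k$. Choosing first $R$ and then $k$ large gives a contradiction.
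\end{proof}

\subsection{Iteration}

The starting point required in Lemma \ref{inflate} is always available.

\begin{lemma}\label{good}
Let $(n,c)$ be a classical solution on $[t_1,t_2]$ such that $\|n(t_1)\|_\infty>n_*$ and $(n,c)(\cdot,t_1)$ is not constant. Then $n>n_*$ and $\nabla c\ne0$ at some point of $\Omega\times(t_1,t_2)$.
\end{lemma}

\begin{proof}
Otherwise $\nabla c=0$ on the open set $\{n>n_*\}$. There $n=c+c_t$, and so $\nabla n=0$ as well. For $t$ close to $t_1$, the function $n(\cdot,t)$ is thus locally constant on the nonempty set where it exceeds $n_*$. As $\Omega$ is connected, this set is all of $\Omega$, and $(n,c)(\cdot,t)$ is constant. Letting $t\searrow t_1$ gives a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
We may assume that $\eps<1$ and $\|c_0\|_\infty+\eps<c^*$. We construct times $0=T_1<T_2<\dots$ and solenoidal fields $\tilde v_j\in C_0^\infty(\Omega\times(T_j,T_{j+1});\R^3)$ such that the solution of \eqref{CT} with $u=u_0+\sum_j\tilde v_j$ satisfies
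\begin{equation}\label{iter}
\begin{gathered}
T_{j+1}-T_j+[\tilde v_j]+\int_{T_j}^{T_{j+1}}\|n\|_\infty\le2^{-j}\eps,\\
\|n(T_{j+1})\|_\infty>\max\{j,\|n_0\|_\infty\}.
\end{gathered}
\end{equation}

Suppose that $T_j$ has been reached. Then $\|n(T_j)\|_\infty>n_*$, and $(n,c)(\cdot,T_j)$ is not constant; for $j>1$ the latter follows from conservation of mass. Choose $M>\max\{j,\|n(T_j)\|_\infty,\|n_0\|_\infty\}$ as in Lemma \ref{inflate}, and let $\eps'=2^{-j}\eps/(3M+8)$.

We first continue with the flow $u_0$. By Lemma \ref{good} we reach a time $t_0<T_j+\eps'$ at which the hypotheses of Lemma \ref{inflate} hold, with $n<M$ on $[T_j,t_0]$. The required bound $\|c(t_0)\|_\infty+M\eps'\le c^*$ follows from \eqref{mass} and \eqref{iter}. We obtain a field $v$ with $[v]\le\eps'$ and a time $t'<t_0+\eps'$ such that $\|n(t')\|_\infty>M$ and $n<M+1$ on $[t_0,t']$.

Let $\tilde v_j$ be the product of $v$ with a nonincreasing cut-off in time that equals $1$ up to $t'$ and vanishes from $t'+\delta$ on. Then $[\tilde v_j]\le2[v]$. By the last part of Lemma \ref{local}, for small $\delta<\eps'/2$ the solution exists up to $T_{j+1}=t'+2\delta$, with $M<\|n\|_\infty<M+1$ on $[t',T_{j+1}]$. This gives \eqref{iter}.

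Let $T=\lim_jT_j\le\eps$. Then $n$ is unbounded as $t\nearrow T$, and $c\le c^*$ by \eqref{mass}. The field $u$ solves \eqref{NS} with $P=0$ and
\[
g=u_t+(u\cdot\nabla)u-\Delta u-n\nabla\phi\in C^0(\bO\times[0,T);\R^3).
\]
Since the $\tilde v_j$ have disjoint time supports and $\|\tilde v_j\|_{W^{1,2}}\le C\|\nabla^2\tilde v_j\|_2$, we have
\[
\int_0^T\|g\|_2\le C\Big(T+\sum_j[\tilde v_j]+\int_0^T\|n\|_\infty\Big)\le C\eps.
\]
The two energy terms of $u-u_0$ are at most $C\eps^2$. Here $C$ depends only on $\Omega$, $u_0$ and $\phi$, so the theorem follows upon decreasing $\eps$.
\end{proof}

\section{A priori estimates independent of the flow}\label{S5}

In this section $\chi\equiv1$, and $(n,c)$ is a solution as in Theorem \ref{T2}. We fix an arbitrary $t_1\in(0,T)$ and write
\[
\langle\varphi\rangle=\int_0^{t_1}e^{t-t_1}\varphi(t)\,dt.
\]
No constant will depend on $u$, $T$ or $t_1$. If $y\ge0$ and $y'+d_1\le d_2$, then
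\begin{equation}\label{ode}
y(t_1)+\langle d_1\rangle\le y(0)+\langle d_2+y\rangle.
\end{equation}

\begin{lemma}\label{nash}
For $1\le q_1\le q_2\le\infty$,
\[
\|c(t_1)\|_{q_2}\le C+C\Big\langle\big(1+(t_1-t)^{-\frac32(\frac1{q_1}-\frac1{q_2})}\big)\|n(t)\|_{q_1}\Big\rangle.
\]
\end{lemma}

\begin{proof}
This is Nash's argument \cite{Nash}. The Neumann evolution operator of $D-\Delta$ and its adjoint are contractions in every $L^q$. The drift drops out of their $L^2$ identities, so by Nash's inequality both map $L^1$ to $L^2$ with norm at most $C(\Omega)(1+t^{-3/4})$ after time $t$. Duality, interpolation and Duhamel's formula give the claim.
\end{proof}

\subsection{A pointwise bound for $m+\alpha\ge2$}

\begin{lemma}\label{linf}
If $\beta\ge1$, then $\|n(t_1)\|_\infty+\|c(t_1)\|_\infty\le C$.
\end{lemma}

\begin{proof}
Let $z=H(n)-c$. Since $fH'=a-1$, we have
\[
Dz=a\Delta z+(H'a'-aH'')|\nabla n|^2-f'H'\nabla n\cdot\nabla c+c-n.
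\]
Inserting $\nabla c=H'\nabla n-\nabla z$ and $a'=f'H'+fH''$ gives \eqref{zeq}.

Let $\mathcal N$ and $\mathcal C$ be the maxima of $n$ and $c$ on $\bO\times[0,t_1]$, and let $\mathcal M=\max\{n^\circ,K,\mathcal C\}$ with $n^\circ$ from Lemma \ref{Hlem}. Consider a maximum point of $H(\max\{n,n^\circ\})-c$ on this set. If $t>0$ and $n>n^\circ$ there, then $\nabla z=0$, $\Delta z\le0$ and $z_t\ge0$. This is also true on $\partial\Omega$, because $\partial_\nu z=0$. By \eqref{zeq} and $H''\ge0$ we get $n\le c$ at this point. In every case, therefore, $n\le\mathcal M$ at the maximum point.

It follows that $H(\max\{\mathcal N,n^\circ\})\le H(\mathcal M)+\mathcal C$, and hence $\mathcal N\le\mathcal M+\mathcal C/H'(n^\circ)$. On the other hand, Lemma \ref{nash} with $q_1=2$ and \eqref{mass} give $\mathcal C\le C(1+\mathcal N^{1/2})$. Both quantities are thus bounded.
\end{proof}

\subsection{Level set estimates for $\frac43<m+\alpha<2$}

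Now let $\frac13<\beta<1$, and put
\[
p=\frac1\beta\in(1,3),\qquad\mu=p(m-1)\in(0,1],\qquad h(s)=\int_0^s\frac af,\qquad N=h^{-1},\qquad\omega=h(n).
\]
Then $Dn=\nabla\cdot(f(n)\nabla(\omega-c))$. For $\omega\ge1$ we have
\begin{equation}\label{sizes}
N(\omega)\asymp\omega^p,\qquad N'(\omega)\asymp\omega^{p-1},\qquad|N''(\omega)|\le C\omega^{p-2},\qquad f(N(\omega))\asymp\omega^{p-1+\mu}.
\end{equation}
Below, $L$ runs through the powers of $2$ with $L\ge L_0$. We fix $L_0\ge2$ so large that $h(K)\le L/2$, $N(L/2)\ge L$ and $|\{\omega(t)>L\}|\le|\Omega|/2$ for all such $L$. This is possible since $p>1$ and, by \eqref{mass},
\begin{equation}\label{cheb}
|\{\omega(t)>L\}|\le CL^{-p}.
\end{equation}

Fix a smooth concave function $\Theta$ with $\Theta(s)=s$ on $[0,1]$ and $\Theta=2$ on $[3,\infty)$. Fix also a smooth nondecreasing $\psi$ such that $\psi=0$ on $(-\infty,1]$, $\psi'=1$ on $[\frac32,4]$ and $\psi'=0$ on $[5,\infty)$. We set $c_L=L\Theta(c/L)$ and $z_L=\omega-c_L$, and define
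\begin{align*}
\mathcal D(L)&=\Big\langle\io\psi'(z_L/L)|\nabla z_L|^2\Big\rangle,&A(L)&=\Big\langle\int_{\{\omega>L\}}|\nabla c|^2\Big\rangle,\\
G(\Lambda)&=\Big\langle\int_{\{c>\Lambda\}}|\nabla c|^2\Big\rangle,&V(L)&=L^{2-\mu-p}\Big\langle\int_{\{\omega>L\}}n\Big\rangle.
\end{align*}
In the first estimate of the next lemma, $A$ comes with a gain $L^{-\mu}$. In the last one, the corresponding loss is compensated by restricting $c$ to values of order $L^{1-\mu/2}$.

\begin{lemma}\label{levels}
For $L\ge L_0$,
\begin{align}
L^{2-\mu}|\{\omega(t_1)>8L\}|+\mathcal D(L)&\le C\big(G(L)+L^{-\mu}A(L)+V(L)\big),\label{La}\\
\big\langle|\{\omega>8L\}|^{1/3}\big\rangle&\le CL^{-2}\mathcal D(L).\label{Lb}
\end{align}
For $L\ge4L_0$ and $0<\kappa\le\frac1{16}$, with $C$ independent of $\kappa$,
\begin{equation}\label{Lc}
L^{-\mu}A(L)\le L^{-\mu}G(\kappa L^{1-\mu/2})+C\kappa\big(\mathcal D(L/4)+L^{-\mu}A(L/2)\big)+CV(L/2).
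\end{equation}
\end{lemma}

\begin{proof}
\emph{Proof of \eqref{La}.} Write $z=z_L$ and
\[
F=\int_0^n\psi\Big(\frac{h(\nu)-c_L}L\Big)d\nu,\qquad Q(z,c_L)=\frac1L\int_L^{\max\{z,L\}}\psi'(\sigma/L)N'(c_L+\sigma)\,d\sigma.
\]
Then $DF=\psi(z/L)Dn-Q\,Dc_L$. The functions $F$ and $Q$ vanish unless $\omega>L$; in particular $F=0$ at $t=0$. By \eqref{sizes},
\[
0\le Q\le CL^{p-1},\qquad\partial_zQ=L^{-1}\psi'(z/L)N'(\omega),\qquad|\partial_{c_L}Q|\le CL^{p-2}.
\]
Moreover $F\le Cn$, and $F\ge C^{-1}L^p$ on $\{\omega>8L\}$. Since $\Theta$ is concave, $Dc_L\ge\Delta c_L-3L$. Therefore
\[
\frac d{dt}\io F\le-\frac1L\io\psi'(z/L)f(n)\nabla z\cdot\big(\nabla z-\nabla(c-c_L)\big)+\io\nabla Q\cdot\nabla c_L+3L\io Q.
\]
Here $|\nabla(c-c_L)|\le\mathbf 1_{\{c>L\}}|\nabla c|$, and $L\le\omega\le7L$ wherever $\psi'(z/L)\ne0$. Young's inequality and \eqref{sizes} yield
\begin{align*}
\frac d{dt}\io F+\frac{L^{p-2+\mu}}C\io\psi'(z/L)|\nabla z|^2&\le CL^{p-2+\mu}\int_{\{c>L\}}|\nabla c|^2\\
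&\quad+CL^{p-2}\int_{\{\omega>L\}}|\nabla c|^2+C\int_{\{\omega>L\}}n.
\end{align*}
Now apply \eqref{ode} and divide by $L^{p-2+\mu}$.

\emph{Proof of \eqref{Lb}.} The function $\min\{(z/L-\frac32)_+,\frac52\}$ equals $\frac52$ on $\{\omega>8L\}$ and vanishes on at least half of $\Omega$. The square of its gradient is at most $L^{-2}\psi'(z/L)|\nabla z|^2$. So \eqref{Lb} follows from the Sobolev--Poincar\'e inequality.

\emph{Proof of \eqref{Lc}.} Let $\Lambda=\kappa L^{1-\mu/2}$ and $\varphi(c)=(2\Lambda-c)_+^2$. Let $\eta$ be smooth and nondecreasing, with $\eta=0$ on $(-\infty,\frac12]$ and $\eta=1$ on $[1,\infty)$. The functional $Y=\io\eta(\omega/L)\varphi(c)$ vanishes at $t=0$ and satisfies
\begin{align*}
Y'={}&-\io f(n)\nabla(\omega-c)\cdot\nabla\Big(\frac{\eta'(\omega/L)\varphi(c)}{LN'(\omega)}\Big)-\io\eta\varphi''|\nabla c|^2\\
&-\frac1L\io\eta'\varphi'\,\nabla\omega\cdot\nabla c+\io\eta\varphi'\,(n-c).
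\end{align*}
The last integrand is nonpositive, because $n\ge L\ge c$ on its support. The first and third integrands vanish outside $E=\{L/2<\omega<L,\ c<2\Lambda\}$. As $2\Lambda\le L/8$, on $E$ we have $\omega-c=z_{L/4}$ and $\psi'(4z_{L/4}/L)=1$. Using \eqref{sizes} and $\nabla\omega=\nabla z_{L/4}+\nabla c$, we find
\begin{align*}
Y'+2\int_{\{\omega>L,\,c<2\Lambda\}}|\nabla c|^2
&\le C\int_E\Big(L^{\mu-2}\Lambda^2|\nabla z_{L/4}|^2+L^{\mu-1}\Lambda|\nabla z_{L/4}||\nabla c|+\frac\Lambda L|\nabla c|^2\Big)\\
&\le C\kappa\int_E\big(L^\mu|\nabla z_{L/4}|^2+|\nabla c|^2\big).
\end{align*}
Since $\langle Y\rangle\le CL^\mu V(L/2)$, \eqref{ode} gives \eqref{Lc}.
\end{proof}

These inequalities convert moments of $c$ into decay of the level sets of $n$. Let
\[
J_r=\Big\langle\io(1+c)^{r-2}|\nabla c|^2\Big\rangle.
\]

\begin{lemma}\label{decay}
For each $r\ge4$ there is $C_r$ such that
\begin{equation}\label{Ld}
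|\{\omega(t_1)>8L\}|+L^{-\mu}A(L)\le C_r(1+J_r)L^{-r/2}\qquad\text{for }L\ge L_0.
\end{equation}
Moreover, if $1\le q<\beta(2+\frac r2)$, then
\begin{equation}\label{Le}
\big\langle\|n\|_{3q}^q\big\rangle\le C_{r,q}(1+J_r).
\end{equation}
\end{lemma}

\begin{proof}
Let $X(L)=\mathcal D(L)+L^{-\mu}A(L)$. For $L\ge8L_0$, \eqref{cheb} and \eqref{Lb} give
\begin{equation}\label{Vest}
V(L)\le CL^{2-\mu-p}\sum_{L'\ge L}(L')^{p/3-2}\mathcal D(L'/8)\le CL^{-\mu}\sup_{L'\ge L/8}X(L').
\end{equation}
Next, $G(\Lambda)\le\Lambda^{2-r}J_r$. Since $r\ge4$ and $\mu\le1$, both $r-2$ and $\mu+(1-\frac\mu2)(r-2)$ are at least $\frac r2$. So \eqref{La} and \eqref{Lc} imply
\[
X(L)\le C_{\kappa,r}J_rL^{-r/2}+C(\kappa+L^{-\mu})\sup_{L'\ge L/16}X(L')\qquad\text{for }L\ge16L_0.
\]

The number $X^*=\sup_{L\ge L_0}L^{r/2}X(L)$ is finite, because $n$ is bounded on $[0,t_1]$. Choose $\kappa$ small and $L_1\ge16L_0$ large such that $C16^{r/2}(\kappa+L_1^{-\mu})\le\frac12$. For $L\ge L_1$ we then have $L^{r/2}X(L)\le C_rJ_r+\frac12X^*$. For $L\le L_1$, \eqref{La} and \eqref{mass} give $L^{r/2}X(L)\le C_r(1+J_r)$. Hence $X^*\le C_r(1+J_r)$.

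Now \eqref{Ld} follows from \eqref{La} and \eqref{Vest}. Estimate \eqref{Le} follows from \eqref{Lb} and
\[
\|n\|_{3q}^q\le C+C\sum_{L\ge L_0}L^{pq}|\{\omega>8L\}|^{1/3}.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
By Lemma \ref{linf} we may assume that $\frac13<\beta<1$. For $r\ge2$, testing the second equation by $(1+c)^{r-1}$ and using \eqref{ode} shows that
\begin{equation}\label{Jr}
J_r\le C_r+C_r\Big\langle\io n(1+c)^{r-1}\Big\rangle.
\end{equation}

First take $r=4$. We have $\io n(1+c)^3\le\|n\|_{4/3}\|1+c\|_{12}^3$. By Sobolev's inequality and \eqref{mass},
\[
\|1+c\|_{12}^4\le C\io(1+c)^2|\nabla c|^2+C,\qquad\|n\|_{4/3}^4\le C\|n\|_4^{4/3}.
\]
Young's inequality thus gives $J_4\le C+C\langle\|n\|_4^{4/3}\rangle$. Since $\beta>\frac13$, we can choose $q\in(\frac43,4\beta)$ in \eqref{Le}, and obtain
\[
\big\langle\|n\|_4^{4/3}\big\rangle\le C\big\langle\|n\|_{3q}^q\big\rangle^{\frac4{3q}}\le C(1+J_4)^{\frac4{3q}}.
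\]
The last exponent is less than $1$. Hence $J_4$ and $\langle\|n\|_4^{4/3}\rangle$ are bounded.

Lemma \ref{nash} with $(q_1,q_2)=(4,\frac{28}3)$ has the singularity $(t_1-t)^{-3/14}$, whose fourth power is integrable. As $t_1$ is arbitrary, $c$ is bounded in $L^{28/3}(\Omega)$ uniformly in time. By \eqref{Jr},
\[
J_8\le C+C\big\langle\|n\|_4\|1+c\|_{28/3}^7\big\rangle\le C.
\]
Since $6\beta>2$, \eqref{Le} now bounds $\langle\|n\|_6^2\rangle$. Lemma \ref{nash} with $(q_1,q_2)=(6,\infty)$ then shows that $c$ is bounded in $L^\infty(\Omega)$ uniformly in time.

Consequently $J_r\le C_r$ for every $r$. By \eqref{Ld}, the measure of $\{\omega(t_1)>8L\}$ decays faster than any power of $L$, which proves \eqref{bound}.
\end{proof}

We also record that, for all $m+\alpha>\frac43$,
\begin{equation}\label{flux}
\Big\langle\io(1+n)^2|\nabla c|^2\Big\rangle\le C.
\end{equation}
For $\beta<1$ this follows from the decay of $A(L)$ in \eqref{Ld}. For $\beta\ge1$ it follows from Lemma \ref{linf} and \eqref{Jr} with $r=2$.

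\section{Global weak solutions}\label{S6}

Since Theorem \ref{T2} holds for every flow, only the data and the fluid equation need to be regularized.

\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
Choose smooth, uniformly bounded data $n_{0\eps}>0$ and $c_{0\eps}\ge0$, and solenoidal fields $u_{0\eps}\in C_0^\infty(\Omega)$, that converge in $L^2(\Omega)$ to the given data. Choose smooth forces $g_\eps\to g$ in $L^1_{loc}([0,\infty);L^2(\Omega))$. As in \cite{B19}, replace $(u\cdot\nabla)u$ by $(Y_\eps u\cdot\nabla)u$, where $Y_\eps=(1+\eps\mathcal A)^{-1}$ and $\mathcal A$ is the Stokes operator. The usual fixed point argument (cf.\ \cite[Lemma 3.1]{B19}) provides a local classical solution $(n_\eps,c_\eps,u_\eps)$ with $n_\eps>0$. Theorem \ref{T2} applies to it, with constants independent of $\eps$.

Fix $\eps$ and a finite time interval on which the solution exists. The energy identity bounds $u_\eps$ in $L^2(\Omega)$, and hence $Y_\eps u_\eps$ in $L^\infty(\Omega)$. Estimates for the Stokes semigroup then bound $u_\eps$ in $D(\mathcal A^{7/8})\hookrightarrow L^\infty(\Omega)$, as in \cite[Lemma 3.1]{B19}. With $u_\eps$ bounded and $n_\eps$ bounded in $L^4(\Omega)$, the heat semigroup bounds $\nabla c_\eps$. A Moser iteration (\cite[Lemma A.1]{TW}) then bounds $n_\eps$. As in Lemma \ref{local}, the solution can be continued, and so it is global.

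The following bounds on $(0,T)$, $T<\infty$, are uniform in $\eps$. The energy identity bounds $u_\eps$ in $L^\infty_tL^2_x\cap L^2_tW^{1,2}_x$. Testing the first equation by $n_\eps^m$ gives
\[
\frac1{m+1}\frac d{dt}\io n_\eps^{m+1}+\frac12\io|\nabla n_\eps^m|^2\le\frac12\io n_\eps^2|\nabla c_\eps|^2.
\]
By \eqref{flux}, $n_\eps^m$ and $c_\eps$ are therefore bounded in $L^2_tW^{1,2}_x$. Since $|s_1-s_2|^m\le|s_1^m-s_2^m|$, also $n_\eps$ is bounded in $L^{2m}_tW^{\sigma,2m}_x$ for $0<\sigma<\frac1m$. The equations bound $\partial_tn_\eps$ and $\partial_tc_\eps$ in $L^2_t(W^{1,2})^*$, and $\partial_tu_\eps$ in $L^1_t(W^{1,2}_{0,\sigma})^*$.

By the Aubin--Lions lemma (\cite{Simon}) and a diagonal argument, a subsequence of $(n_\eps,c_\eps,u_\eps)$ converges in $L^2_{loc}(\bO\times[0,\infty))$ and almost everywhere to some $(n,c,u)$. Along it, $Y_\eps u_\eps\to u$ and $f(n_\eps)\to f(n)$ in $L^2_{loc}$, while $\nabla n_\eps^m$, $\nabla c_\eps$ and $\nabla u_\eps$ converge weakly in $L^2_{loc}$. This suffices to pass to the limit in all integrals of Definition \ref{weak}. The bounds \eqref{bound} follow from Fatou's lemma.
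\end{proof}

\end{document}
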